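\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Dx}{{\Delta x}}
\newcommand{\Dt}{{\Delta t}}
\newcommand{\DT}{D_+^t}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\ls}{\lesssim}

\begin{document}

\title[Sharp convergence rate for a Camassa--Holm scheme]{The sharp convergence rate of an explicit difference scheme for the Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35G25, 65M06, 65M12, 65M15}
\keywords{Camassa--Holm equation, dissipative solution, wave breaking, upwind scheme, CFL condition, error estimate}

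\begin{abstract}
Coclite, Karlsen and Risebro proved subsequential convergence of an explicit upwind scheme for the Camassa--Holm equation when $\Dt=O(\Dx^{2+\theta})$. We show that $\Dt\le c\Dx$ suffices for all $H^1$ data, and we prove an error estimate that remains valid through wave breaking. For data in $H^{1+\sigma}$, $0<\sigma\le1$, the local $L^2$ error is $O(\Dx^{\sigma/(3\sigma+2)})$. This exponent is optimal on bounded sets of data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the accuracy of a difference scheme for the Camassa--Holm equation \cite{CH}, written as the hyperbolic-elliptic system
\begin{equation}\label{CH}
u_t+uu_x+P_x=0,\qquad P-P_{xx}=u^2+\tfrac12u_x^2,\qquad u|_{t=0}=u_0\in H^1(\R).
\end{equation}
The equation is an integrable model for shallow water waves. Its solutions can break: $u_x$ tends to $-\infty$ in finite time, and a positive amount of the energy $\int(u^2+u_x^2)\,dx$ may concentrate at a point, as in a peakon-antipeakon collision. Dissipative solutions discard this energy. They were constructed by Xin and Zhang \cite{XZ} through vanishing viscosity, and in Lagrangian variables in \cite{BC,HR2}. Their uniqueness is due to Jamr\'oz \cite{J}; see also Grunert \cite{Gr}.

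On the numerical side, error estimates are available for smooth solutions, see for instance \cite{ADM,XS}, and the scheme of \cite{HR1} converges when $u_0-u_0''$ is a positive measure. Both settings exclude breaking. General $H^1$ data were treated by Coclite, Karlsen and Risebro, first for a semi-discrete upwind scheme \cite{CKR1} and then for its explicit version \cite{CKR}. The main theorem of \cite{CKR} gives convergence of a subsequence in $H^1_\loc$, provided that
\[
\Dt=O\bigl(\Dx^2\log(1+\Dx^\theta)\bigr),\qquad\theta>0.
\]
By \cite{J}, the passage to a subsequence is unnecessary. The proof is by compactness and yields no rate. The experiments in \cite{CKR} suggest that $\Dt=O(\Dx)$ is enough, and that convergence is slow.

The closest error estimates that survive breaking concern the simpler Hunter--Saxton equation. Christiansen \cite{Ch} and Christiansen and Grunert \cite{CG} assume $\norm{u_0'(\cdot+h)-u_0'}_{L^2}\le Ch^\sigma$, and the latter paper obtains the order $\Dx^{1/8}+\Dx^{\sigma/4}$ in $L^\infty$. Their method projects the data once and then follows characteristics. For the upwind schemes for that equation, \cite{HKR} proves convergence without a rate. We know of no convergence rate past breaking for approximations of dissipative solutions of \eqref{CH}.

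We keep the scheme of \cite{CKR} unchanged and prove three things.
\begin{enumerate}
\item It converges in $H^1_\loc$ for all $u_0\in H^1$ when $10\norm{u_0}_{H^1}\Dt\le\Dx$.
\item Its error is bounded in terms of the $L^2$ modulus of continuity of $u_0'$. The local $L^2$ error is $O(\Dx^{\sigma/(3\sigma+2)})$ for $u_0\in H^{1+\sigma}$, hence $O(\Dx^{1/5})$ for $u_0\in H^2$.
\item This exponent cannot be improved uniformly on bounded subsets of $H^{1+\sigma}$, for any $0<\sigma\le1$.
\end{enumerate}
The exponent has a simple interpretation. At a time $z$ before its collapse, an interval of initial length $h$ has length about $hz^2$. Numerical diffusion acts over a distance $(z\Dx)^{1/2}$, so the interval is resolved until $z\approx(\Dx/h^2)^{1/3}$. This is to be balanced against the oscillation $h^\sigma$ of $u_0'$.

The larger time step comes from a discrete form of $\int u_x^4\le9\int u^2u_{xx}^2$, which lets the upwind dissipation absorb the error of the Euler step. For the error estimate we follow short intervals along approximate characteristics and apply a relative entropy inequality on each of them. Several ideas are borrowed. The relative entropy method is due to Dafermos and DiPerna \cite{D1,DP}, and intervals between characteristics were used by Dafermos \cite{D2} for the Hunter--Saxton equation. Selecting characteristics through an energy variable goes back to Bressan, Chen and Zhang \cite{BCZ}; as in \cite{Gr}, we keep the dissipated energy in that variable. Our reference equations are a form of the Lagrangian systems of \cite{BC,HR2}, and truncated quadratic entropies are used as in \cite{XZ}.

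Section~\ref{s:pre} fixes notation, and Section~\ref{s:main} states the results. Sections~\ref{s:en}--\ref{s:res} contain the estimates for the scheme, and Section~\ref{s:char} the analysis along characteristics. The upper bound is proved in Section~\ref{s:conv} and the lower bound in Section~\ref{s:ex}.

We write $a\ls b$ for $a\le Cb$, and $a\asymp b$ for $a\ls b\ls a$. Until Section~\ref{s:ex}, constants depend only on upper bounds for $\norm{u_0}_{H^1}$ and the final time $T$, unless a subscript indicates otherwise.

\section{Preliminaries}\label{s:pre}

Let $x_j=j\Dx$, $I_j=[x_{j-1/2},x_{j+1/2})$, $t^n=n\Dt$ and $\lambda=\Dt/\Dx$, with $T/\Dt$ an integer. We denote by $D_\pm$ the forward and backward difference quotients in space, and by $\DT$ the forward one in time. We put $a^\pm=\max(\pm a,0)$ and $G(x)=\frac12\exp(-|x|)$. The symbol $\norm{\cdot}_r$ denotes the $L^r(\R)$ norm, sequences being identified with step functions. For sequences we set $\norm u_{1,2}^2=\norm u_2^2+\norm{D_-u}_2^2$, so that $\norm u_\infty^2\le\frac12\norm u_{1,2}^2$. Finally,
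\[
\norm f_\ul=\sup_{x}\norm f_{L^2(x,x+1)},\qquad
\omega(h)=\sup_{|y|\le h}\norm{u_0'(\cdot+y)-u_0'}_2 .
\]

By \cite[Lemma 2.2]{CKR}, the bounded solution of $P_j-D_-D_+P_j=f_j$ satisfies
\begin{equation}\label{green}
\norm P_r+\norm{D_+P}_r\ls\norm f_1,\qquad r=1,\infty.
\end{equation}
We also need Gronwall's inequality for a finite positive measure $\mathfrak m$. If $\Theta\ge0$ is bounded, then
\begin{equation}\label{gron}
\Theta(t)\le b+\int_{[0,t)}\Theta\,d\mathfrak m\ \text{ on }[0,T]
\quad\Longrightarrow\quad\Theta\le b\exp\bigl(\mathfrak m([0,T])\bigr).
\end{equation}
This follows by iteration, since $\{s_1<\dots<s_k\}$ has product measure at most $\mathfrak m([0,T])^k/k!$.

Along characteristics, the slope of a smooth solution obeys a Riccati equation $\dot r=-r^2/2+a$. The substitution $r=\beta/\alpha$ linearizes it:
\begin{equation}\label{ode}
\dot\alpha=\beta/2,\qquad\dot\beta=a(t)\alpha,\qquad(\alpha,\beta)(0)=(1,\bar q).
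\end{equation}

\begin{lemma}\label{l:ode}
Let $|a|\ls1$ on $[0,T]$, and put $\Lambda=(1+\bar q^2)^{1/2}$, $\ell=1+\Lambda t$, $z=\alpha/\ell$. Let $t^*$ be the first zero of $\alpha$, with $t^*=\infty$ if there is none. Then, uniformly in $\bar q$:
\begin{itemize}
\item[(i)] $|\alpha|+|\beta|\asymp\Lambda$, $\ |\alpha|\ls\ell\ls\Lambda$, and $|\dot z|\ls\Lambda$.
\item[(ii)] If $t\le t'<t^*$ and $k>1$, then $z(t')\ls z(t)$, $\ \min(t^*,T)-t\ls z(t)$, and
\[
\int_0^t\bigl(z^{-k}+\Lambda\alpha^{-k}\bigr)\,ds\le C_k\,z(t)^{1-k}.
\]
\item[(iii)] If $(\tilde\alpha,\tilde\beta)$ corresponds to $\tilde q$ and $\tilde a$, with $|\tilde a|\ls1$, then
\[
t^{-1}|\alpha-\tilde\alpha|(t)+|\beta-\tilde\beta|(t)\ls|\bar q-\tilde q|+\Lambda\int_0^t|a-\tilde a|\,ds.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (iii) follow from Gronwall's inequality and $\dot\alpha=\beta/2$. Next,
\[
\dot z=\frac\Lambda\ell\Bigl(\frac\beta{2\Lambda}-z\Bigr).
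\]
By (i) we can fix $0<c_0<1/(2+4T)$ so small that $|z|\le c_0$ implies $|\beta|\gtrsim\Lambda$ and $|\dot z|\gtrsim\Lambda/\ell\gtrsim1$. Since $z(0)=1$, once $z$ reaches $c_0$ it decreases at this speed until it vanishes. This gives the first two claims of (ii), which are trivial if $z(t)\ge c_0$. Where $z<c_0$, the integrand is $\ls z^{-k}|\dot z|$. Elsewhere it is at most $C_k(1+\Lambda\ell^{-k})$, whose integral is bounded.
\end{proof}

The constant $c_0$ keeps this meaning below.

\section{The scheme and the main results}\label{s:main}

We omit the time index when it equals $n$. Put
\[
q_j=D_-u_{j+1/2},\qquad F_{j+1/2}(f)=u_{j+1/2}^+f_j-u_{j+1/2}^-f_{j+1}.
\]
The scheme of \cite{CKR} is
\begin{equation}\label{scheme}
\begin{gathered}
\DT u_{j+1/2}+F_{j+1/2}(q)+D_+P_j=0,\qquad u^0_{j+1/2}=u_0(x_{j+1/2}),\\
P_j-D_-D_+P_j=(u_{j+1/2}^+)^2+(u_{j-1/2}^-)^2+\tfrac12q_j^2 .
\end{gathered}
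\end{equation}
Let $u_\Dx$ be the continuous, piecewise bilinear function with $u_\Dx(t^n,x_{j+1/2})=u^n_{j+1/2}$. From the identity
\begin{equation}\label{prod}
D_-F_{j+1/2}(f)=u_{j-1/2}^+D_-f_j-u_{j+1/2}^-D_+f_j+q_jf_j
\end{equation}
we obtain
\begin{equation}\label{qeq}
\DT q_j=-\cT_j-\tfrac12q_j^2+S_j,
\end{equation}
where
\[
\cT_j=u_{j-1/2}^+D_-q_j-u_{j+1/2}^-D_+q_j,\qquad S_j=(u_{j+1/2}^+)^2+(u_{j-1/2}^-)^2-P_j .
\]

\begin{definition}
A function $u\in C([0,T]\times\R)\cap L^\infty(0,T;H^1)$ is a dissipative weak solution if it solves \eqref{CH} in distributions, $u(0)=u_0$, the norm $\norm{u(t)}_{H^1}$ is nonincreasing, and $u_x\le2/t+C$ for some constant $C$.
\end{definition}

\begin{theorem}\label{t:main}
Let $M,T>0$ and $\norm{u_0}_{H^1}\le M$, and assume that
\begin{equation}\label{cfl}
10M\Dt\le\Dx.
\end{equation}
As $\Dx\to0$, the whole family $u_\Dx$ converges to a dissipative weak solution $u$, strongly in $H^1((0,T)\times(-R,R))$ for every $R$. For $\Dx\le\Dx_0(M,T)$ and $0\le t\le T$,
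\begin{equation}\label{rate}
\norm{(u_\Dx-u)(t)}_\ul+\norm{(u_\Dx-u)(t)}_\infty^2
\le C\inf_{0<h\le1}\Bigl\{h+\omega(h)+\Bigl(\frac\Dx{h^2}\Bigr)^{1/3}\Bigr\},
\end{equation}
with $C=C(M,T)$. In particular, if $\omega(h)\le Bh^\sigma$ with $0<\sigma\le1$, the right-hand side is at most $C(2+B)\Dx^{\sigma/(3\sigma+2)}$.
\end{theorem}

The last hypothesis holds for $u_0\in H^{1+\sigma}$. It holds with $\sigma=1/2$ for every finite sum of peakons and antipeakons, which gives the order $1/7$. By \cite{J}, the limit is the unique dissipative solution, but our proofs do not use this fact.

\begin{theorem}\label{t:sharp}
Let $T>0$, $0<\sigma\le1$ and $M=3$. There are $B,c>0$ with the following property. For every sufficiently small $\Dx$ there is a smooth $u_0$ with $\norm{u_0}_{H^1}\le M$ and $\norm{u_0}_{H^{1+\sigma}}\le B$ such that, for every $\Dt$ satisfying \eqref{cfl},
\[
\sup_{0\le t\le T}\norm{(u_\Dx-u)(t)}_\ul\ge c\,\Dx^{\sigma/(3\sigma+2)}.
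\]
\end{theorem}

This is a worst-case statement, and a particular datum may converge faster. We do not claim that the $L^\infty$ rate in \eqref{rate}, or the constant in \eqref{cfl}, is optimal. From now on \eqref{cfl} holds and $\Dx$ is small in terms of $M$ and $T$.

\section{Energy estimate}\label{s:en}

Let $d_j=\Dx\,|u_{j+1/2}|(D_+q_j)^2$. We call a flux $\Phi$ \emph{admissible} if
\begin{equation}\label{adm}
|\Phi_{j+1/2}|\ls\Dx\,(|q_j|+|q_{j+1}|)\bigl(|u_{j+1/2}D_+q_j|+q_j^2+q_{j+1}^2\bigr).
\end{equation}

\begin{lemma}\label{l:en}
We have $\norm{u^n}_\infty\le M$ for $t^n\le T$. There are $c_1>0$ and admissible fluxes $\Phi$ such that
\begin{gather}
\DT q_j^2+D_-\bigl(F(q^2)-\Phi\bigr)_{j+1/2}+c_1(d_j+\Dx\,q_j^4)\le2S_jq_j+21\Dt\,S_j^2,\label{local}\\
\norm{u^n}_{1,2}^2+c_1\Dt\sum_{k<n}\norm{d^k+\Dx\,(q^k)^4}_1\le\norm{u_0}_{H^1}^2+C\Dx.\label{global}
\end{gather}
\end{lemma}

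\begin{proof}
Initially $\norm{u^0}_{1,2}\le(1+\Dx)\norm{u_0}_{H^1}$. Suppose that $\norm{u^n}_{1,2}^2\le2M^2$. Then $\norm u_\infty\le M$ and $\Dx|q_j|\le2M$. By \eqref{green}, the norms $\norm S_1$, $\norm S_\infty$ and $\norm{\DT u}_2$ are bounded.

Write $f_j\preceq g_j$ if $f_j\le g_j+D_-\Phi_{j+1/2}$ for some admissible $\Phi$. Multiplying \eqref{qeq} by $2q_j$ and using \eqref{prod}, we get
\begin{equation}\label{q2}
\DT q_j^2+D_-F_{j+1/2}(q^2)+d_j'=2S_jq_j+\Dt(\DT q_j)^2,
\end{equation}
where
\[
d_j'=\Dx\bigl(u_{j-1/2}^+(D_-q_j)^2+u_{j+1/2}^-(D_+q_j)^2\bigr)
=d_j-D_-\bigl(\Dx^2u_{j+1/2}^+(D_+q_j)^2\bigr).
\]
The last flux is admissible, so $d_j\preceq d_j'\preceq d_j$. By the Cauchy--Schwarz inequality, $\Dx\,\cT_j^2\le2Md_j'$. Moreover,
\begin{align*}
q_j^4&=D_-(u_{j+1/2}q_{j+1}^3)-u_{j+1/2}(D_+q_j)(q_j^2+q_jq_{j+1}+q_{j+1}^2)\\
&\le D_-(u_{j+1/2}q_{j+1}^3)+\tfrac92(u_{j+1/2}D_+q_j)^2+\tfrac14(q_j^4+q_{j+1}^4).
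\end{align*}
The fluxes $\Dx\,u_{j+1/2}q_{j+1}^3$ and $\Dx^2q_{j+1}^4$ are admissible. Hence
\begin{equation}\label{quartic}
\Dx\,q_j^4\preceq9Md_j .
\end{equation}
Since $(a+b+c)^2\le\frac{21}{10}(a^2+b^2)+21c^2$ and $\frac{21}{10}(2+\frac94)\lambda M\le\frac9{10}$, it follows that
\[
\Dt(\DT q_j)^2\preceq\tfrac9{10}d_j+21\Dt\,S_j^2 .
\]
Insert this into \eqref{q2} and apply \eqref{quartic} to half of the remaining $d_j/10$. This proves \eqref{local}.

Summation by parts in \eqref{scheme} gives
\[
\DT\norm u_2^2=-2\Dx\sum_jS_jq_j+\Dt\norm{\DT u}_2^2 .
\]
Adding the sum of \eqref{local}, we find $\DT\norm u_{1,2}^2+c_1\norm{d+\Dx\,q^4}_1\ls\Dt$. Thus \eqref{global} holds at level $n+1$. For small $\Dx$ its right-hand side is at most $2M^2$, which closes the induction.
\end{proof}

In view of \eqref{qeq}, a consequence is
\begin{equation}\label{dtq}
\Dt^2\sum_n\norm{\DT q^n}_2^2\ls1 .
\end{equation}

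\section{One-sided bound and higher integrability}

Put $\Gamma(t)=2/t+2M$.

\begin{lemma}\label{l:ol}
We have $q_j^n\le\Gamma(t^{n+3})$.
\end{lemma}

\begin{proof}
Let $Q^n=\Gamma(t^{n+3})$. Then $\Dt\,Q^n\le4/5$ for small $\Dx$, and $\Dt\,q_j^0\le2\lambda M\le\Dt\,Q^0$. With $a=\lambda u_{j-1/2}^+$ and $b=\lambda u_{j+1/2}^-$, both in $[0,\frac1{10}]$,
\[
q_j^{n+1}=(1-a-b)q_j-\tfrac\Dt2q_j^2+aq_{j-1}+bq_{j+1}+\Dt\,S_j .
\]
The function $s\mapsto(1-a-b)s-\Dt\,s^2/2$ increases for $\Dt\,s\le4/5$, and $S_j\le2M^2$ because $P_j\ge0$. Hence $q^n\le Q^n$ implies
\[
q_j^{n+1}\le Q^n-\tfrac\Dt2(Q^n)^2+2M^2\Dt
\le\frac2\Dt\Bigl(\frac1{n+3}-\frac1{(n+3)^2}\Bigr)+2M\le Q^{n+1}.\qedhere
\]
\end{proof}

For $k>0$ let $f_k(s)=s^2$ if $s\ge-k$, and $f_k(s)=-2ks-k^2$ otherwise. Then $0\le f_k''\le2$, $|f_k'(s)|\le2|s|$, and
\begin{equation}\label{fk}
sf_k(s)-\tfrac12s^2f_k'(s)=-k|s|(|s|-k)\mathbf 1_{s<-k}\le-\tfrac k2s^2\mathbf 1_{s<-2k}.
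\end{equation}

\begin{lemma}\label{l:hi}
For every $k>0$, $\ \Dt\sum_{t^n\le T}\norm{(q^n)^2\mathbf 1_{q^n<-k}}_1\ls1/k$.
\end{lemma}

\begin{proof}
Multiply \eqref{qeq} by $f_k'(q_j)$. By convexity, \eqref{prod} and \eqref{fk},
\[
\DT f_k(q_j)+D_-F_{j+1/2}(f_k(q))+\tfrac k2q_j^2\mathbf 1_{q_j<-2k}\le2|S_jq_j|+\Dt(\DT q_j)^2 .
\]
Sum over $j$ and $t^n<T$, use \eqref{global} and \eqref{dtq}, and replace $k$ by $k/2$. The term $t^n=T$ is $O(\Dt)$ and vanishes unless $k\le2M/\Dx$.
\end{proof}

\section{Residual estimates}\label{s:res}

The next definition collects what the error analysis uses about the scheme.

\begin{definition}
Let $\eps\ge0$. An \emph{$\eps$-solution} is a pair $(v,e)$ of bounded Lipschitz functions on $[0,T]\times\R$, with $p:=v_x$ satisfying $p^2\le e$, such that
\begin{equation}\label{sys}
\begin{gathered}
v_t+vp+\Pi_x=R_1,\qquad \Pi-\Pi_{xx}=v^2+\tfrac12e+R_2,\\
e_t+(ve)_x+\cD=2Ap+\partial_xR_3+R_4,\qquad A:=v^2-\Pi,
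\end{gathered}
\end{equation}
for some functions $\Pi$, $R_1,\dots,R_4$ and $0\le\cD\in L^\infty(0,T;L^1\cap L^\infty)$ with
\begin{gather}
\sup_t\bigl(\norm v_{H^1}+\norm e_1+\norm\Pi_{W^{1,1}\cap W^{1,\infty}}+\norm{R_4}_1\bigr)+\iint\cD\ls1,\label{B1}\\
R_1^2\ls\eps\cD,\qquad R_2^2+R_3^2\ls\eps(1+e)\cD,\qquad|R_4|\ls\eps(1+e),\label{B2}\\
p\le\Gamma,\qquad\iint\bigl(e-k(\Gamma-p)-\Gamma^2\bigr)^+\ls1/k\quad(k\ge1).\label{B3}
\end{gather}
We write $\cE(r)=e-2rp+r^2=(e-p^2)+(p-r)^2$.
\end{definition}

Only the constants in \eqref{B1}--\eqref{B3} enter our estimates; the Lipschitz constants do not. An $\eps$-solution is also an $\eps'$-solution for $\eps'\ge\eps$. To verify \eqref{B3} we use
\begin{equation}\label{elem}
s^2\le s^2\mathbf 1_{s<-k}+k(\Gamma-s)+\Gamma^2\qquad(s\le\Gamma).
\end{equation}

If $u\in C^1([0,T];H^3)$ solves \eqref{CH}, then $(u,u_x^2)$ is a $0$-solution with $\cD=0$. Indeed, the $H^1$ norm is conserved, and the equation $p_t+up_x=-p^2/2+A$ gives $p\le\Gamma$. Multiplied by $f_k'(p)$, it also gives the analogue of Lemma~\ref{l:hi}.

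For the scheme, take $\eps=\Dx$ and $G_\eps=\eps^{-1}G(\cdot/\eps)$. Let $\av f$ be the convolution of $G_\eps$ with the step function equal to $f_j$ on $I_j$; inside these brackets $u$ means $u_{j+1/2}$. For a sequence $F$ attached to the points $x_{j+1/2}$, such as $u$ or $D_+P$, let $[F]$ be the convolution of $G_\eps$ with its piecewise linear interpolant. Then $\partial_x[F]=\av{D_-F}$. At each $x$, $\av\cdot$ is a probability average, and a unit shift of the index changes the average of a nonnegative sequence by at most the factor $\exp(1)$. For $t=t^n+s\Dt$, $0\le s<1$, define
\begin{equation}\label{ve}
v=G_\eps*u_\Dx=(1-s)[u^n]+s[u^{n+1}],\quad e=(1-s)\av{(q^n)^2}+s\av{(q^{n+1})^2}.
\end{equation}

\begin{lemma}\label{l:res}
The pair \eqref{ve} is an $\eps$-solution, and
\begin{gather*}
\norm{(v-u_\Dx)(t)}_2+\norm{(v-u_\Dx)(t)}_\infty^2+\norm{v(0)-u_0}_2\ls\eps,\\
\int\cE(u_0')\big|_{t=0}\,dx\ls\omega(\eps)^2 .
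\end{gather*}
\end{lemma}

\begin{proof}
Let $\Pi=\int_{-\infty}^x[D_+P^n]$. Then $\Pi=G_\eps*\hat P$, where $\hat P'$ interpolates $D_+P$ and $\hat P(x_{j+1/2})=(P_j+P_{j+1})/2$. The bounds on $v,e,\Pi$ in \eqref{B1} follow from \eqref{global} and \eqref{green}. Jensen's inequality gives $p^2\le e$. Averaging \eqref{elem} and using Lemmas~\ref{l:ol} and~\ref{l:hi} gives \eqref{B3}.

For the residuals, set
\[
b=\av{q^2+S^2+(D_+P)^2},\quad\cD_0=\av{d+\eps q^4}+\eps b,\quad\rho=(\eps\cD_0)^{1/2},\quad\mathcal N^2=1+\av{q^2}.
\]
Then $b\ls\mathcal N^2$, $\norm b_1\ls1$, and $\eps^2\bigl(b+\av{q^4}+\av{(uD_+q)^2}\bigr)\ls\rho^2$.

\emph{Time increments.} By \eqref{qeq}, $\av{(q^{n+1}-q^n)^2}\ls\rho^2$. The same equation reads
\[
q_j^{n+1}-q_j=\lambda u_{j-1/2}^+q_{j-1}-\tfrac\lambda2\bigl(|u_{j-1/2}|+|u_{j+1/2}|\bigr)q_j+\lambda u_{j+1/2}^-q_{j+1}+\Dt\,S_j .
\]
As $(1+2\exp(\frac12))/10<\frac12$, we also have $\av{(q^{n+1}-q^n)^2}^{1/2}\le\frac12\av{q^2}^{1/2}+C\Dt$. Therefore
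\begin{equation}\label{r1}
1+e\asymp\mathcal N^2,\qquad|p-\av q|\ls\rho,\qquad|e-\av{q^2}|\ls\rho\mathcal N.
\end{equation}

\emph{Space increments.} Integration by parts on each half-line shows that
\[
\int G_\eps(x-y)(g(y)-g(x))^2\,dy\le4\eps^2\bigl(G_\eps*(g')^2\bigr)(x).
\]
Apply this to the interpolant of $u^n$ and to $\hat P$. Since $|\DT u_{j+1/2}|\ls|q_j|+|q_{j+1}|+|D_+P_j|$ and $|S_j+P_j-u_{j+1/2}^2|\ls\eps|q_j|$, we get
\begin{equation}\label{r2}
\av{(u-v)^2}+\av{(S-A)^2}\ls\eps^2b,\qquad A^2\ls b.
\end{equation}
Here $v=v(t,x)$ and $A=A(t,x)$ are held fixed in the averages. Next,
\[
F_{j+1/2}(f)=u_{j+1/2}f_j-\eps u_{j+1/2}^-D_+f_j,\quad F_{j-1/2}(f)=u_{j-1/2}f_j-\eps u_{j-1/2}^+D_+f_{j-1}.
\]
With \eqref{r2} this gives
\[
\bigl|[F(f)]-v\av f\bigr|\ls\eps\av{|uD_+f|+|qf|}+\eps b^{1/2}\av{f^2}^{1/2}.
\]
For $f=q$ the right-hand side is $\ls\rho$, because $b\av{q^2}\ls b+\av{q^4}$. For $f=q^2$ it is $\ls\rho\mathcal N$. By \eqref{adm}, also $|[\Phi]|\ls\rho\mathcal N$.

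\emph{The equations.} The first line of \eqref{sys} holds with
\[
R_1=vp-[F(q)],\qquad R_2=\av S-A+\tfrac12(\av{q^2}-e).
\]
Put $R_3=ve-[F(q^2)]+[\Phi]$. We have shown that $|R_1|\ls\rho$ and $|R_2|+|R_3|\ls\rho\mathcal N$. Averaging \eqref{local} and using \eqref{r1} and \eqref{r2}, we obtain
\begin{align*}
e_t+(ve)_x-\partial_xR_3+c_1\cD_0&\le2\av{Sq}+C\eps b\\
&\le2Ap+C\rho b^{1/2}+C\eps b\le2Ap+\tfrac{c_1}2\cD_0+C'\eps b.
\end{align*}
Let $R_4=C'\eps b$ and define $\cD$ by \eqref{sys}. Then $\cD\ge c_1\cD_0/2$, which proves \eqref{B2}. Integrating the equation that defines $\cD$ gives $\iint\cD\ls1$.

The first approximation bound follows from the $H^1$ bound. The integral in the second equals $\iint G_\eps(x-y)(q^0(y)-u_0'(x))^2\,dy\,dx$. It is $\ls\omega(\eps)^2$, because $q^0$ consists of the cell averages of $u_0'$ and $\omega(y)\le(1+y/\eps)\omega(\eps)$.
\end{proof}

\section{Estimates along characteristics}\label{s:char}

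In this section $(v,e)$ is an $\eps$-solution, and $h,\delta\in(0,1]$ satisfy
\begin{equation}\label{H}
h+\omega(h)+\Bigl(\frac\eps{h^2}\Bigr)^{1/3}\le\delta,\qquad
\norm{v(0)-u_0}_2^2+\int\cE(u_0')\big|_{t=0}\,dx\ls\delta^2 .
\end{equation}
We begin with curves between which the energy stays under control.

\begin{lemma}\label{l:char}
There is a Lipschitz family of increasing homeomorphisms $y(t,\cdot)$ of $\R$, with $y(0,x)=x$, such that $\eta:=y_t-v(t,y)$ satisfies
\begin{equation}\label{eta}
\iint\eta^2\,(1+e(0,x))\,dx\,dt\ls\eps,\qquad\sup_{t,x}\Bigl|\int_0^t\eta\,ds\Bigr|\ls\eps^{1/3}.
\end{equation}
For each interval $J(t)=[y(t,x),y(t,x')]$ there is a function $N(t)$ with
\begin{equation}\label{mass}
\int_{J(t)}(1+e)\le N(t)\ls N(0)=\int_{J(0)}(1+e),\quad\dot N=\int_{J(t)}(p+2Ap+R_4).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Xi_t+v\Xi_x=\int_{-\infty}^x\cD$ with $\Xi(0)=0$. This function is Lipschitz and nondecreasing in $x$. By \eqref{sys}, $X=x+\int_{-\infty}^xe+\Xi$ is Lipschitz, $X_x\ge1+e$, and
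\[
X_t+vX_x=\mathcal B+R_3,\qquad\mathcal B:=v+\int_{-\infty}^x(2Ap+R_4).
\]
Since $|\mathcal B_x|\ls X_x$, the bounded function $\mathcal B$ is uniformly Lipschitz as a function of $X$. We may therefore define $y$ by $\frac d{dt}X(t,y)=\mathcal B(t,y)$. The increment $N$ of $X$ across $J(t)$ satisfies \eqref{mass}, and $X_x(t,y)y_x\asymp1+e(0,x)$.

The map $(t,x)\mapsto(t,y)$ is bi-Lipschitz, so the chain rule gives $\eta=-(R_3/X_x)(t,y)$ almost everywhere. The first integral in \eqref{eta} is thus $\ls\iint R_3^2/X_x\ls\eps$. Finally, regard $\int_0^t\eta=y-x-\int_0^tv(s,y)\,ds$ as a function of $X(0,x)$. It is uniformly Lipschitz by \eqref{mass}, and its $L^2$ norm is $\ls\eps^{1/2}$. Hence its supremum is $\ls\eps^{1/3}$.
\end{proof}

Introduce a coarse grid $\xi_i=\xi_0+ih$, $i\in\mathbb Z$. Put $y_i=y(\cdot,\xi_i)$, $\eta_i=\eta(\cdot,\xi_i)$ and $J_i=[y_i,y_{i+1}]$, and note that $|y_i-\xi_i|\ls1$. Let $N_i$ be the function in \eqref{mass} for $J_i$, and let
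\[
L_i=|J_i|,\qquad V_i=\int_{J_i}p\,dx,\qquad E_i=\int_{J_i}e\,dx.
\]
Let $\alpha_i,\beta_i,\Lambda_i,\ell_i,z_i,t_i^*$ be as in Lemma~\ref{l:ode}, with
\[
\bar q_i=\frac1h\int_{\xi_i}^{\xi_{i+1}}u_0'\,dx,\qquad a_i(t)=A(t,y_i(t)).
\]
Set $r_i=\beta_i/\alpha_i$ and $m_i=h\Lambda_i^2$. Our aim is to compare $V_i$ and $E_i$ with
\[
\bar V_i=h\alpha_i\beta_i\mathbf 1_{t<t_i^*},\qquad\bar E_i=h\beta_i^2\mathbf 1_{t<t_i^*}.
\]
The relative accuracy in cell $i$ will be $\delta_i=\delta+o_i+\min(1,n_i\delta^{-1/2})$, where
\[
o_i^2=\frac1{m_i}\int_{\xi_{i-1}}^{\xi_{i+2}}\bigl(\cE(\bar q_i)|_{t=0}+(u_0'-\bar q_i)^2\bigr)dx,\qquad
n_i=\frac1h\sum_{l=i-1}^{i+2}\norm{\eta_l}_{L^2(0,T)}.
\]

\begin{lemma}\label{l:grid}
One can choose $\xi_0$, simultaneously for two $\eps$-solutions satisfying \eqref{H}, so that
\begin{equation}\label{grid}
\sum_im_i(\delta_i-\delta)^2\ls\delta^2,\qquad N_{i-1}+N_i+N_{i+1}\ls m_i(1+o_i^2)\ls\delta .
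\end{equation}
Moreover, the set $\mathcal A=\{i:\min_{[0,T]}z_i\le c_0\}$ satisfies $\sum_{\mathcal A}m_i\delta_i^k\ls\delta^k$ for $k=0,1,2$.
\end{lemma}

\begin{proof}
Jensen's inequality gives $\sum_i\int_{\xi_{i-1}}^{\xi_{i+2}}(u_0'-\bar q_i)^2\ls\omega(h)^2$. Since $\cE(\bar q_i)\le2\cE(u_0')+2(u_0'-\bar q_i)^2$, we have $\sum m_io_i^2\ls\delta^2$ for every $\xi_0$.

Let $g_l(x)$ be the mean of $u_0'$ over $[x-lh,x-lh+h]$. The average of $\sum m_i\min(1,n_i^2/\delta)$ over $\xi_0\in[0,h]$ is bounded by a constant times
\[
\sum_{l=-1}^2\int(1+g_l^2)\min\Bigl(1,\frac{\norm{\eta(\cdot,x)}_{L^2(0,T)}^2}{h^2\delta}\Bigr)dx\ls\frac\eps{h^2\delta}+\delta^2\ls\delta^2 .
\]
Here we used \eqref{eta}, $g_l^2\le2e(0)+2(g_l-p(0))^2$ and $\norm{g_l-p(0)}_2\ls\delta$. Adding these averages for the two solutions, we find a suitable $\xi_0$. The rest of \eqref{grid} follows from \eqref{mass} and
\[
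h\bar q_i^2\le\int_{\xi_i}^\infty\bigl(u_0'(x)^2-u_0'(x+h)^2\bigr)dx\le2M\omega(h).
\]

If $\bar q_i^2+\int_0^T|a_i|$ is below a small constant, then $\alpha_i\ge\frac12$ by Lemma~\ref{l:ode}(iii) and $\Lambda_i\le2$, so $i\notin\mathcal A$. Each unit interval contains $O(1/h)$ of the points $y_i(t)$, whence $h\sum|a_i(t)|\ls\norm{A(t)}_{W^{1,1}}\ls1$. Also $h\sum\bar q_i^2\le M^2$. Thus $\sum_{\mathcal A}m_i\ls1$, and the cases $k=1,2$ follow from \eqref{grid}.
\end{proof}

Since $|A_x|\ls1+e$, it follows that
\begin{equation}\label{osc}
|A-a_i|\ls\delta\quad\text{on }[y_{i-1},y_{i+2}].
\end{equation}
Let $K\ge6$ be a constant, to be fixed in the next lemma. Call $i$ \emph{good} if $K\delta_i<c_0$, and \emph{bad} otherwise. For good $i$ we have $o_i\le\delta_i$ and $n_i\le\delta_i^{3/2}$, and we let $\tau_i$ be the first time at which $z_i=K\delta_i$ (or $\infty$ if there is none).

\begin{lemma}[Before breaking]\label{l:before}
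If $K$ is large enough, then for good $i$ and $t\le\min(\tau_i,T)$,
\begin{gather}
\tfrac12h\alpha_i^2\le L_i\le2h\alpha_i^2,\qquad W_i:=\int_{J_i}\cE(r_i)\,dx\ls m_i\delta_i^2/z_i^2,\label{W}\\
|V_i-\bar V_i|+z_i|E_i-\bar E_i|+\int_0^t|E_i-\bar E_i|\,ds\ls m_i\delta_i.\label{VE}
\end{gather}
\end{lemma}

\begin{proof}
We drop the index $i$, except on $\delta_i$, $n_i$, $y_i$ and $\eta_i$. The constants in Steps 1--3 do not depend on $K$. Throughout, $\alpha\ge z\ge K\delta_i$.

\emph{Step 1: a cutoff.} Let $w=h\delta_i^{2/5}\alpha^{8/5}$, so that $w\le h\alpha^2/2$. By \eqref{grid}, we have $\int_I|p|\ls(wm)^{1/2}$ for every interval $I\subset[y_{i-1},y_{i+2}]$ of length $w$. Hence, for a suitable $C_1$,
\begin{equation}\label{layer}
\int_I|p|\,dx+|\dot w|+w|r|\le\kappa:=C_1h\Lambda\delta_i^{1/5}\alpha^{4/5}.
\end{equation}
Define two curves by
\[
\dot b_\pm=v(t,b_\pm)\mp\bigl(\kappa+|\eta_{i-1}|+|\eta_{i+2}|\bigr),\qquad b_-(0)=\xi_{i-1},\quad b_+(0)=\xi_{i+2}.
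\]
By comparison, $b_-\ge y_{i-1}$ and $b_+\le y_{i+2}$. We work on the largest time interval on which each of
\begin{equation}\label{three}
[b_-,y_i],\qquad[y_i,y_{i+1}],\qquad[y_{i+1},b_+]
\end{equation}
has length between $h\alpha^2/2$ and $2h\alpha^2$. The function
\[
\chi=\min\bigl\{1,(x-b_-)^+/w,(b_+-x)^+/w\bigr\}
\]
equals $1$ on $J$. On its left transition layer, \eqref{layer} gives
\[
w(\chi_t+v\chi_x)\le v(t,x)-v(t,b_-)-\kappa-\chi\dot w\le0.
\]
The right layer is symmetric, so $\chi_t+v\chi_x\le0$ almost everywhere.

\emph{Step 2: relative entropy.} The first line of \eqref{sys} gives
\[
p_t+(vp)_x=\tfrac12e+A+R_2+\partial_xR_1 .
\]
Let $H=\alpha^2\cE(r)=\alpha^2e-2\alpha\beta p+\beta^2\ge(\alpha p-\beta)^2$. Using \eqref{ode}, we compute
\begin{align*}
H_t+(vH)_x+\alpha^2\cD={}&2\alpha(A-a)(\alpha p-\beta)\\
&+\partial_x(\alpha^2R_3-2\alpha\beta R_1)+\alpha^2R_4-2\alpha\beta R_2 .
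\end{align*}
Test this with $\chi^2$. By \eqref{B2} and Young's inequality, the second line contributes at most
\[
\int\alpha^2\cD\chi^2+C\eps\int_{b_-}^{b_+}\Bigl(\frac{\alpha^2(1+e)+\beta^2}{w^2}+\Lambda^2(1+e)\Bigr)
\le\int\alpha^2\cD\chi^2+C\eps m\Bigl(\frac{\alpha^2}{w^2}+\Lambda^2\Bigr).
\]
Recall \eqref{osc}, $\eps\le h^2\delta_i^3$ and $h\Lambda^2\ls1$. For $\Omega=\int H\chi^2dx$ we obtain
\[
\dot\Omega\le\Omega+Ch\delta_i^2\alpha^4+Cm\bigl(\delta_i^{11/5}\alpha^{-6/5}+\delta_i^2\bigr),\qquad\Omega(0)\le m\delta_i^2 .
\]
Lemma~\ref{l:ode} gives $\int_0^t\alpha^{-6/5}\ls z^{-1/5}\le\delta_i^{-1/5}$ and $\alpha\ls\ell$. Hence
\begin{equation}\label{Om}
\Omega\ls h\delta_i^2(\Lambda+\ell^2)^2 .
\end{equation}
Since $W\le\Omega/\alpha^2$, this implies the bound on $W$ in \eqref{W}.

\emph{Step 3: the lengths.} Let $J'$ be one of the intervals \eqref{three}. We have $(\alpha^2)^{\displaystyle\cdot}=r\alpha^2$, and $\frac d{dt}|J'|-r|J'|$ equals $\int_{J'}(p-r)$ plus the drift of the endpoints relative to $v$. Estimate this integral by \eqref{Om} where $\chi=1$, and by \eqref{layer} on the layers. The result is
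\[
\Bigl|\frac d{dt}\frac{|J'|}{h\alpha^2}\Bigr|\ls\delta_i(\Lambda\alpha^{-2}+z^{-2})+\frac1{h\alpha^2}\sum_{l=i-1}^{i+2}|\eta_l|+\delta_i^{1/5}\Lambda\alpha^{-6/5}.
\]
The last term is absent for $J'=J$. By Lemma~\ref{l:ode}(ii), the Cauchy--Schwarz inequality and $n_i\le\delta_i^{3/2}$,
\[
\Bigl|\frac{|J'|}{h\alpha^2}-1\Bigr|\ls\frac{\delta_i}z+\Bigl(\frac{\delta_i}z\Bigr)^{3/2}+\Bigl(\frac{\delta_i}z\Bigr)^{1/5}\ls K^{-1/5}.
\]
Fix $K$ so that the left-hand side is at most $1/4$. By continuity, the time interval of Step 1 is then all of $[0,\min(\tau,T)]$, and \eqref{W} is proved. In addition, $\theta:=L/(h\alpha^2)-1$ satisfies $|\theta|\ls\delta_i/z$.

\emph{Step 4: proof of \eqref{VE}.} We have
\[
V-\bar V=(V-rL)+\bar V\theta,\qquad E-\bar E=W+2r(V-rL)+\bar E\theta,
\]
with $|V-rL|\le(LW)^{1/2}$, $\ L+r^2L\ls m$ and $(|\bar V|+h\alpha^2)|\theta|\ls m\delta_i$. Since also $L\ls mz^2$, the first two terms of \eqref{VE} are bounded as claimed.

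For the third, \eqref{mass} and \eqref{osc} give
\[
\frac d{dt}\bigl(N-h\alpha^2-\bar E\bigr)=(1+2a)(V-\bar V)+O(m\delta)=O(m\delta_i).
\]
The initial value is $E(0)-\bar E(0)=O(m\delta_i)$. Thus
\begin{equation}\label{up}
E\le N-L\le\bar E+Cm\delta_i .
\end{equation}
On the other hand, $h\alpha^2\dot\theta=V-rL+\eta_{i+1}-\eta_i$ and $\dot{\bar V}=\bar E/2+ah\alpha^2$. As $W\ge0$,
\[
E-\bar E\ge\frac d{dt}(2\bar V\theta)-2ah\alpha^2\theta-2r(\eta_{i+1}-\eta_i).
\]
The time integral of the last term is $O(\Lambda hn_iz^{-1/2})=O(m\delta_i)$. Hence $\int_0^t(E-\bar E)\ge-Cm\delta_i$. Together with \eqref{up}, this bounds $\int_0^t|E-\bar E|$.
\end{proof}

For the rest of the section assume $\delta\le c_0/(2K)$. Then $\delta_i-\delta\gtrsim1$ for bad $i$, so \eqref{grid} gives
\begin{equation}\label{bad}
\sum_{i\text{ bad}}(m_i+N_i)\ls\delta^2 .
\end{equation}
After the times $\tau_i$ we treat the cells collectively, so that the drifts of common endpoints cancel.

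\begin{lemma}[After breaking]\label{l:after}
Let $Z(t)$ be the union of the $J_i(t)$ with $i$ good and $\tau_i\le t$. Then
\[
|Z(t)|\ls\delta^2t^2,\qquad\int_0^T\!\!\int_{Z(t)}e\,dx\,dt\ls\delta .
\]
\end{lemma}

\begin{proof}
Only indices in the finite set $\mathcal A$ occur. Since $|\dot z_i|\ls\Lambda_i$, we have $\tau_i\gtrsim1/\Lambda_i$. At time $\tau_i$, cell $i$ therefore adds to $|Z|$ the amount
\[
L_i(\tau_i)\ls h\delta_i^2\ell_i(\tau_i)^2\ls m_i\delta_i^2\tau_i^2 .
\]
Between these times, $\frac d{dt}|Z|=\int_Zp+\sum_{y_l\in\partial Z}\pm\eta_l$. The weight $\varpi=t^{-2}\exp(-2Mt)$ satisfies $\dot\varpi=-\Gamma\varpi$, so
\begin{equation}\label{Z}
\varpi|Z(t)|+\int_0^t\varpi\int_Z(\Gamma-p)\ls\sum_{\mathcal A}m_i\delta_i^2+\int_0^T\sum_{y_l\in\partial Z(s)}\frac{|\eta_l|}{s^2}\,ds.
\end{equation}

A boundary point $y_l$ separates a cell $J_i\subset Z$ from a neighbour $J_k\not\subset Z$. Here $|\bar q_k-\bar q_i|\le\Lambda_i\delta_i$, so $\Lambda_k\asymp\Lambda_i$. If this configuration lasts for a time $s_{ik}$, it contributes at most $Cm_i\delta_i^{3/2}s_{ik}^{1/2}$ to \eqref{Z}. If $k$ is bad, this is $\ls m_k$. If $k$ is good, then \eqref{osc} and Lemma~\ref{l:ode}(iii) give $|\alpha_k-\alpha_i|\ls\ell_i\delta_i$. Hence $z_k(\tau_i)\ls\delta_i$, and $s_{ik}\ls\delta_i$ by Lemma~\ref{l:ode}(ii). The contribution is then $\ls m_i\delta_i^2$.

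By Lemma~\ref{l:grid} and \eqref{bad}, the right-hand side of \eqref{Z} is $\ls\delta^2$. Since $p\le\Gamma$, the first claim follows. Now \eqref{B3} with $k=1/\delta$ gives
\[
\iint_Ze\ls\delta+\delta^{-1}\iint_Z(\Gamma-p)+\int_0^T\Gamma^2|Z|\,dt\ls\delta.\qedhere
\]
\end{proof}

For sequences on the coarse grid, let $\norm f_*=\sup_x\sum_i\exp(-|x-\xi_i|)|f_i|$. By \eqref{mass} and \eqref{grid}, $\norm m_*+\norm N_*\ls1$ and $\norm{(m_i\delta_i)}_*\ls\delta$.

\begin{lemma}\label{l:cons}
We have $\ \sup_t\norm{V-\bar V}_*+\int_0^T\norm{E-\bar E}_*\,dt\ls\delta$.
\end{lemma}

\begin{proof}
Bad cells are covered by \eqref{bad}. For good cells before $\tau_i$ we use \eqref{VE}. For the energy, we take its pointwise bound if $i\notin\mathcal A$, and we sum its integrated bound over $i\in\mathcal A$. After $\tau_i$, Lemma~\ref{l:ode}(ii) gives $|\bar V_i|+\int_{\tau_i}^T\bar E_i\ls m_i\delta_i$, which we also sum over $\mathcal A$. Finally, Lemma~\ref{l:after} bounds $\iint_Ze$ and $\int_Z|p|\ls|Z|^{1/2}$ by $C\delta$.
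\end{proof}

\section{Error estimate and strong convergence}\label{s:conv}

\begin{lemma}\label{l:comp}
Let $(v,e)$ and $(\tilde v,\tilde e)$ be $\eps$-solutions satisfying \eqref{H} with the same $u_0,h,\delta$, and choose a common grid by Lemma~\ref{l:grid}. Then, for all $t$ and $i$,
\[
\norm{(v-\tilde v)(t)}_\ul+\norm{(v-\tilde v)(t)}_\infty^2+|v(t,y_i)-\tilde v(t,\tilde y_i)|+\int_0^T|a_i-\tilde a_i|\,ds\ls\delta .
\]
\end{lemma}

\begin{proof}
We may assume $\delta\le c_0/(2K)$, since the left-hand side is bounded. Put
\begin{gather*}
U(t)=\sup_i\bigl(|y_i-\tilde y_i|+|v(t,y_i)-\tilde v(t,\tilde y_i)|\bigr),\\
\Theta(t)=\delta+\int_0^t\bigl(U+\norm{\Pi-\tilde\Pi}_\infty\bigr)ds.
\end{gather*}
By \eqref{eta}, $|y_i-\tilde y_i|\ls\Theta$. Clearly $\int_0^t|a_i-\tilde a_i|\ls\Theta(t)$.

The length of $J_i$ and the oscillation of $v$ on it are $\ls\delta$. For $x\in J_i$ it follows that
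\[
|v-\tilde v|(t,x)\le C\delta+U+\int_{|x'-x|\le U+C\delta}|\tilde p(t,x')|\,dx'.
\]
Young's and H\"older's inequalities give
\begin{equation}\label{euler}
\norm{v-\tilde v}_\ul+\norm{v-\tilde v}_\infty^2\ls U+\delta .
\end{equation}
It remains to show that $U\ls\Theta\ls\delta$.

Let $s_i=\min(t_i^*,\tilde t_i^*)$. For $t<s_i$, Lemma~\ref{l:ode}(iii) gives
\[
|z_i-\tilde z_i|\ls\Theta(t),\qquad|\bar V_i-\tilde{\bar V}_i|+|\bar E_i-\tilde{\bar E}_i|\ls m_i\Theta(t).
\]
If $s_i\le T$, both $z_i(s_i)$ and $\tilde z_i(s_i)$ are thus $\ls\Theta(s_i)$. By Lemma~\ref{l:ode}(ii),
\[
\sup_{t\ge s_i}|\bar V_i-\tilde{\bar V}_i|+\int_{s_i}^T|\bar E_i-\tilde{\bar E}_i|\,dt\ls m_i\Theta(s_i).
\]
Combining these bounds with Lemma~\ref{l:cons}, we find
\begin{equation}\label{dVE}
\norm{V-\tilde V}_*\ls\Theta,\qquad
\int_0^t\norm{E-\tilde E}_*\ls\delta+\int_0^t\Theta+\sum_{s_i<t}m_i\Theta(s_i).
\end{equation}

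Convolving the first equation of \eqref{sys} with $G$ yields
\[
\partial_tG*(v-\tilde v)=-G'*\bigl(\tfrac12(v^2-\tilde v^2)+\Pi-\tilde\Pi\bigr)+G*(R_1-\tilde R_1).
\]
By \eqref{B1} and \eqref{B2}, $\int_0^T\norm{G*R_k}_\infty\,dt\ls\eps^{1/2}\le\delta$ for $k=1,2$. With \eqref{euler} and \eqref{H} we get $\norm{G*(v-\tilde v)}_\infty\ls\Theta$. The identity $v=G*v-G'*p$ and the bound $L_k\ls\delta$ give
\[
v(t,y_i)=(G*v)(t,y_i)+\sum_k\operatorname{sgn}(i-k-\tfrac12)\,G(y_i-y_k)V_k+O(\delta).
\]
Subtract the same formula for $\tilde v$. The signs agree, $G*v$ is uniformly Lipschitz, and $|G(y_i-y_k)-G(\tilde y_i-\tilde y_k)|\ls\Theta\exp(-|\xi_i-\xi_k|)$. Hence $U\ls\Theta$ by \eqref{dVE}.

Similarly, $\Pi=G*(v^2+R_2)+\frac12\sum_kG(x-y_k)E_k+O(\delta)$, so that
\[
\norm{\Pi-\tilde\Pi}_\infty\ls\Theta+\norm{E-\tilde E}_*+\norm{G*(R_2-\tilde R_2)}_\infty .
\]
Altogether,
\[
\Theta(t)\ls\delta+\int_0^t\Theta\,ds+\sum_{s_i<t}m_i\Theta(s_i).
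\]
The indices in the sum belong to $\mathcal A\cup\tilde{\mathcal A}$, so their total mass is bounded. Now \eqref{gron} gives $\Theta\ls\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{The rate.} Fix $h$ and let $\delta$ be the expression in braces in \eqref{rate}. We may assume $\delta\le1$, so that $\Dx\le h$. By Lemma~\ref{l:res}, every discretization that satisfies \eqref{cfl} and has mesh size at most $\Dx$ gives a $\Dx$-solution satisfying \eqref{H}. Lemma~\ref{l:comp} applies to any two of them. The infimum in \eqref{rate} tends to zero with $\Dx$. Hence $u_\Dx$ and $v$ converge uniformly to a continuous function $u$, and \eqref{rate} holds. For the last assertion of the theorem take $h=\Dx^{1/(3\sigma+2)}$. The limit satisfies $u(0)=u_0$, $u_x\le\Gamma$ and $\norm{u(t)}_{H^1}\le\norm{u_0}_{H^1}$.

\emph{Strong convergence.} Here ``loc'' refers to the sets $(0,T)\times(-R,R)$. Fix a small $h$ and put $\delta=2(h+\omega(h))$. Then \eqref{H} holds for all small $\eps=\Dx$. Define $\bar r=r_i(t)$ on $J_i(t)$ if $i$ is good and $t<\tau_i$, and $\bar r=0$ elsewhere. By \eqref{W}, Lemma~\ref{l:ode}(ii), \eqref{bad} and Lemma~\ref{l:after},
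\[
\int_0^T\!\!\int_{-R}^R\bigl(e-p^2+(p-\bar r)^2\bigr)dx\,dt\le C_R\,\delta .
\]
The function $\bar r(t)$ is $O(h^{-1/2}\delta^{-1})$ and has at most $C_R/h$ jumps in $(-R,R)$, independently of $\eps$. Since $\delta$ can be made arbitrarily small, $e-p^2\to0$ in $L^1_\loc$. For the same reason, if $\varrho_\gamma$ is a standard mollifier in $x$, then
\[
\lim_{\gamma\to0}\limsup_{\eps\to0}\norm{p-\varrho_\gamma*p}_{L^2((0,T)\times(-R,R))}=0 .
\]
But $\varrho_\gamma*p=\varrho_\gamma'*v$ converges uniformly. Thus $p\to u_x$ in $L^2_\loc$ and $e\to u_x^2$ in $L^1_\loc$. Passing to the limit in \eqref{sys}, we see that $u$ solves \eqref{CH}. Moreover, the bounded functions $\Pi_x=G'*(v^2+e/2+R_2)$ converge to $P_x$ in $L^2_\loc$.

We have $\partial_xu_\Dx\rightharpoonup u_x$ and $G_\eps*(\partial_xu_\Dx)^2\le e$. Hence $\limsup\iint\psi(\partial_xu_\Dx)^2\le\iint\psi u_x^2$ for $0\le\psi\in C_c(\R)$, and so $\partial_xu_\Dx\to u_x$ in $L^2_\loc$. By \eqref{dtq}, the step functions $q_j^n$ and their shifts by one cell have the same limit. Thus $F(q)\to uu_x$. The bounded sequence $D_+P^n$ has bounded variation, so it differs from $\Pi_x$ by $O(\eps)$ in $L^1$. Now \eqref{scheme} gives $\partial_tu_\Dx\to-uu_x-P_x=u_t$ in $L^2_\loc$.

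\emph{Monotonicity of the energy.} Let $0<s<t$, and write $p=u_x$ and $A=u^2-P$. Then $p_t+(up)_x=p^2/2+A$. Mollify this equation in $x$ and multiply by $f_k'(\varrho_\gamma*p)$, which is bounded on $[s,t]$ because $p\le\Gamma$. The commutator tends to zero in $L^1$, since $u_x$ and $p$ lie in $L^2$ \cite[Lemma II.1]{DL}. By \eqref{fk},
\[
\int f_k(p(t))\,dx-\int f_k(p(s))\,dx\le\int_s^t\!\!\int Af_k'(p).
\]
Let $k\to\infty$ and add the identity $\norm{u(t)}_2^2-\norm{u(s)}_2^2=-2\int_s^t\!\int Ap$. This gives $\norm{u(t)}_{H^1}\le\norm{u(s)}_{H^1}$.
\end{proof}

\section{An example attaining the rate}\label{s:ex}

We prove Theorem~\ref{t:sharp} by adding a small oscillation to a solution in which a whole interval collapses at once. The scheme then loses a fixed amount of energy while the exact solution is still smooth.

We use the classical local theory \cite{CE,LO,RB}: data in $H^\infty=\bigcap_rH^r$ generate a maximal solution in $C^1([0,T_*);H^\infty)$, and if $T_*<\infty$, then $\liminf_{t\uparrow T_*}\inf_xu_x=-\infty$. If $y$ is the flow of such a solution, then $\alpha=y_x^{1/2}$ and $\beta=\alpha u_x(t,y)$ solve \eqref{ode} with $a=(u^2-P)(t,y)$. The momentum $\mu=u-u_{xx}$ satisfies $\mu_t+u\mu_x+2u_x\mu=0$, so it keeps its sign along the flow.

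\begin{proof}[Proof of Theorem~\ref{t:sharp}]
\emph{Step 1: a collapsing interval.} Let $k$ be large and $I=[-k^{-2}/2,k^{-2}/2]$. Let $\varrho\ge0$ be smooth, supported in $I$, and of integral one. Set
\[
\hat u_0=G*\bigl((k+2)\varrho(\cdot+k^{-2})-k\varrho(\cdot-k^{-2})\bigr).
\]
The $H^1$ inner product of $G$ and $G(\cdot-x)$ is $G(x)$, which gives $\norm{\hat u_0}_{H^1}\le2\sqrt2<3$. On $I$ we have $\hat u_0=1+O(1/k)$ and $\hat u_0'=-k+O(1)$. For the corresponding solution $\hat u$, the functions $\hat P_x$ and $\hat u^2-\hat P$ are bounded by absolute constants. The Riccati equation therefore gives a lifespan $T_*=O(1/k)$. Fix $k$ so large that $T_*<T$ and $\hat u\ge1/2$ on the characteristics issuing from $I$. Constants may now depend on $\hat u$ and $\sigma$.

Let $\hat y(t)$ be any of these characteristics. The momentum is nonnegative to its left and nonpositive to its right. Thus $\exp(-x)(\hat u_x+\hat u)$ is nonincreasing for $x\le\hat y$, and $\exp(x)(\hat u_x-\hat u)$ is nondecreasing for $x\ge\hat y$. It follows that
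\[
\inf_x\hat u_x\ge-|\hat u_x(t,\hat y)|-2\norm{\hat u}_\infty .
\]
So $\hat\beta/\hat\alpha$ is unbounded along $\hat y$, and $\hat\alpha$ vanishes there at time $T_*$. With Lemma~\ref{l:ode} we conclude that
\begin{equation}\label{hat}
\hat\alpha(t,x)\gtrsim T_*-t\quad(x\in\R),\qquad\hat\alpha(t,x)\asymp T_*-t\quad(x\in I).
\end{equation}

\emph{Step 2: the data.} Let $\nu$ be a large integer, and let $\eps=\Dx$ be small in terms of $\nu$. The constants in Steps 2 and 3 do not depend on $\nu$. Fix $\psi\in C_c^\infty$ equal to $1$ on $I$, and put
\[
h=\eps^{1/(3\sigma+2)},\qquad\zeta=\nu^2h^\sigma,\qquad u_0=\hat u_0+\frac{\zeta\nu h}\pi\,\psi(x)\sin\frac{\pi x}{\nu h}.
\]
Then $\norm{u_0-\hat u_0}_{H^1\cap W^{1,\infty}}\ls\zeta$, $\ \norm{u_0}_{H^1}\le3$ and $\norm{u_0}_{H^{1+\sigma}}\ls\nu^2$. Since $\omega(h)\ls h+\zeta/\nu$, the pair \eqref{ve} satisfies \eqref{H} with $\delta=C\zeta/\nu$. Note also that $\nu h\le\zeta/\nu$.

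Let $u$ be the smooth solution with data $u_0$. Apply Lemma~\ref{l:comp} to the $0$-solutions $u$ and $\hat u$, with accuracy $C\zeta$ and arbitrarily fine coarse grids. By continuity and Lemma~\ref{l:ode}(iii),
\[
|\alpha-\hat\alpha|+|u(t,y)-\hat u(t,\hat y)|\ls\zeta
\]
for all starting points, as long as both solutions exist. By \eqref{hat}, $u$ stays smooth on $[0,T_*-C_2\zeta]$ if $C_2$ is large. On this interval Lemma~\ref{l:comp} identifies $u$ with the limit in Theorem~\ref{t:main}.

Now apply Lemma~\ref{l:comp} on the same interval to $v$ and $u$, with the present $h$ and $\delta$. Let $\mathcal I=\{i:[\xi_i,\xi_{i+1}]\subset I\}$. Enlarging $C_2$ if necessary, we find that the cells of $v$ satisfy
\begin{equation}\label{cells}
\alpha_i(t)\asymp T_*-t,\qquad v(t,y_i)\ge\tfrac25\qquad(i\in\mathcal I).
\end{equation}
Since $u_0'$ is bounded, also $\Lambda_i\asymp1$ and $N_i\ls h$.

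\emph{Step 3: early dissipation.} By \eqref{grid} and Chebyshev's inequality, $\delta_i\ls\delta$ for all but one percent of $\mathcal I$. Hence there are $\gtrsim1/h$ indices $i$ with
\[
i,\,i+\nu\in\mathcal I,\qquad\delta_i+\delta_{i+\nu}\ls\zeta/\nu,\qquad|\cos(\pi\xi_i/(\nu h))|\ge\tfrac12 .
\]
Let $T_*-4C_2\zeta\le t\le T_*-3C_2\zeta$. For large $\nu$, the cells $i$ and $i+\nu$ are good and $t<\min(\tau_i,\tau_{i+\nu})$. By \eqref{W}, the means of $p$ over them differ from $r_i$ and $r_{i+\nu}$ by $O(\delta/\zeta^2)=O(1/(\nu\zeta))$.

The Wronskian $\alpha_i\beta_{i+\nu}-\alpha_{i+\nu}\beta_i$ has initial value $-2\zeta\cos(\pi\xi_i/(\nu h))+O(\zeta/\nu)$. Its derivative is $(a_{i+\nu}-a_i)\alpha_i\alpha_{i+\nu}=O(\nu h)$. Hence $|r_{i+\nu}-r_i|\gtrsim1/\zeta$. Fix $\nu$ so large that the two means also differ by $\gtrsim1/\zeta$.

Let $Y(t)=\bigcup_{\mathcal I}J_i(t)$. The intervals $[y_i,y_{i+\nu+1}]$ overlap $O(\nu)$ times, so $\int_Y|p_x|\gtrsim1/(\nu h\zeta)$. By \eqref{cells}, \eqref{W}, \eqref{bad} and Lemma~\ref{l:after}, $|Y|\ls\zeta^2$. The Cauchy--Schwarz inequality now gives
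\begin{equation}\label{diss}
\eps\int_{T_*-4C_2\zeta}^{T_*-3C_2\zeta}\!\!\int_{Y(t)}p_x^2\,dx\,dt\gtrsim\frac\eps{\nu^2h^2\zeta^3}=\nu^{-8}.
\end{equation}

For $t^n\le t<t^{n+1}$ we have $p_x^2\ls\av{(D_+q^n)^2+(D_+q^{n+1})^2}$. By \eqref{cells}, the $H^1$ bound and $\norm{u^{n+1}-u^n}_\infty\ls\eps^{1/2}$, both $u^n$ and $u^{n+1}$ exceed $1/4$ within a fixed distance of $Y(t)$. The cells farther away contribute an amount that is exponentially small in $1/\eps$. Therefore
\[
\eps\int_{Y(t)}p_x^2\,dx\ls\norm{d^n}_1+\norm{d^{n+1}}_1+o(1).
\]
Combining this with \eqref{diss} and \eqref{global}, we obtain $\gamma>0$, independent of $\eps$ and $\Dt$, such that
\begin{equation}\label{loss}
\int(v^2+e)\,dx\le\norm{u_0}_{H^1}^2-3\gamma\quad\text{for }t_1:=T_*-2C_2\zeta\le t\le t_2:=T_*-C_2\zeta .
\end{equation}

\emph{Step 4: the error.} Up to time $t_2$ we have $(u^2+u_x^2)_t+(uu_x^2+2uP)_x=0$, with a flux that is bounded in $L^1$. Let $\varphi=R\varphi_1(\cdot/R)$, where $\varphi_1\in C_c^\infty$, $|\varphi_1'|\le1$, and $\varphi_1'=1$ on $[-1,1]$. If $R$ is large, independently of $\eps$, then
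\[
\int\varphi'(u^2+u_x^2)\,dx\ge\norm{u_0}_{H^1}^2-\gamma\qquad(t\le t_2).
\]
By \eqref{loss}, $\int\varphi'(u^2+u_x^2-v^2-e)\ge2\gamma$ on $[t_1,t_2]$. Test the difference of \eqref{CH} and \eqref{sys} with $\phi=\varphi-\varphi''$:
\[
\frac d{dt}\int(u-v)\phi=\frac12\int\varphi'(u^2+u_x^2-v^2-e)+\frac12\int(\varphi'+\phi')(u^2-v^2)-\int(\phi R_1+\varphi'R_2).
\]
The first term on the right is at least $\gamma$. The second tends to zero uniformly by Lemma~\ref{l:comp}. The time integral of the third is $O(\eps^{1/2})=o(\zeta)$. Integrating over $[t_1,t_2]$, we get
\[
\norm{(u-v)(t_1)}_\ul+\norm{(u-v)(t_2)}_\ul\ge c\,\zeta
\]
with $c>0$ independent of $\eps$ and $\Dt$. Since $\norm{v-u_\Dx}_2\ls\eps$ and $\zeta=\nu^2\Dx^{\sigma/(3\sigma+2)}$, the theorem follows.
\end{proof}

\end{document}
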